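\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\tri}{\draw (0,2)--(0,1.6)--(-.7,.8)--(0,.2)--(0,1.6);
\draw (-.7,.8)--(-1.2,.3); \draw (0,.2)--(0,-.6);
\fill (0,1.6) circle (2pt); \fill (-.7,.8) circle (2pt); \fill (0,.2) circle (2pt);}

\title{Connecting spaces of semi-directed level-$1$ networks by sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several methods for inferring phylogenetic networks search through the semi-directed level-$1$ networks with $n$ given leaves and $k$ reticulations. Linz and Wicke proved that any two such networks are linked by $O(n+k)$ cut edge transfers (CETs), where all intermediate networks are level-$1$ if $k\le n-2$ and almost level-$1$ if $k=n-1$. We give a short and self-contained proof of this theorem. It rests on one observation: a pruned subnetwork can be traded for any pendant subnetwork of the remainder at the cost of one CET. Connectedness then becomes a sorting problem, which a single three-step rule solves for all values of $k$. The argument uses fewer than $8n-2k$ moves, and it also gives the corresponding results for rooted networks and for local CETs.
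\end{abstract}

\section{Introduction}

Evolutionary histories that involve hybridization or gene transfer are modeled by phylogenetic networks. Often the data reveal which lineages merge, but not where the root lies. The appropriate object is then a \emph{semi-directed} network, in which only the edges entering a reticulation carry a direction. Inference methods such as SNaQ~\cite{SA} look for a well-fitting semi-directed network by repeatedly rearranging a candidate, usually within the class of level-$1$ networks, whose cycles are disjoint. For such a search to be sound, the rearrangements should be able to lead from any candidate to any other.

For rooted networks, there are many results of this kind. Janssen et al.~\cite{JJEIS} obtained a linear bound on the number of tail moves between networks with the same leaves and equally many reticulations. Bordewich et al.~\cite{BLS} treated several subclasses, including tree-child networks. Klawitter~\cite{K} connected the rooted level-$1$ networks with $k$ reticulations through networks with up to $k$ pairs of parallel edges (see \cite[Section~4]{LW}). The semi-directed level-$1$ case was settled by Linz and Wicke~\cite[Theorem~5.1]{LW}. They introduced the cut edge transfer (CET) and showed that $10n+4k$ CETs suffice to pass between any two semi-directed level-$1$ networks with the same $n$ leaves and $k$ reticulations. The intermediate networks are level-$1$, except that one $2$-cycle is tolerated in their rooted versions when $k=n-1$.

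The proof in~\cite{LW}, which is the only one we know of, brings a rooted network into a standard form. It shortens all cycles to length three, arranges them in a chain, collects the remaining leaves in a caterpillar, and finally permutes the leaves in an analysis with six cases. The difficulty is that a subnetwork that should move may be stuck: it cannot be pruned from below a reticulation, and pruning it from a $3$-cycle creates parallel edges. These obstacles recur in several stages, with different remedies for $k\le n-2$ and for $k=n-1$.

The purpose of this paper is to give a proof in which they are dealt with once. We look at a CET sequence in the middle of each move, when the network is in two parts. The pruned part can then be swapped with \emph{any} pendant subnetwork of the other part, stuck or not (Lemma~\ref{l:swap}). A swap treats leaves, branching vertices and cycles alike as rigid pieces, so we can put the pieces into their target positions one at a time (Lemma~\ref{l:sort}). No standard form is needed, and the value of $k$ only affects where the network is first cut in two.

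Three ideas are retained from~\cite{LW}: shortening the cycles first, passing from rooted to semi-directed networks, and obtaining local moves by sliding an edge along a path. We prove what we need of each. Freeing a stuck edge by attaching another edge next to it is a device used in particular configurations in~\cite{LW}, and earlier as the ``extra tail'' of~\cite{JJEIS}. Swaps resemble the subtree exchanges used in sampling trees~\cite{DNRS}, and our sorting rule adapts the familiar way of sorting a permutation by transpositions that all involve one fixed position (see, e.g.,~\cite{AK}). No result from these papers is assumed.

Sections~\ref{sec:prelim} and~\ref{sec:CET} define the networks and the moves. Section~\ref{sec:rooted} contains the sorting argument for rooted networks, and Section~\ref{sec:semi} deduces the semi-directed theorem and its local version. Section~\ref{sec:end} closes with a few comments.

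\section{Preliminaries}\label{sec:prelim}

We fix a set $X$ of size $n\ge 2$; for one leaf there is nothing to connect. The networks and moves below are those of~\cite{LW}. Networks that are isomorphic by a map fixing each leaf are regarded as equal.

\medskip
\noindent{\bf Phylogenetic networks.} A \emph{rooted network} is an acyclic directed graph, possibly with parallel edges, that has four kinds of vertices. Listed with their in- and out-degrees, these are a single \emph{root} $\rho$ $(0,1)$, labeled \emph{leaves} $(1,0)$, \emph{tree vertices} $(1,2)$, and \emph{reticulations} $(2,1)$. The network is \emph{on $X$} if its leaf set is $X$. Cycles and cut edges always refer to the underlying undirected graph, so two parallel edges form a $2$-cycle.

Let $N$ be a rooted network with more than one edge, so that the child $t$ of $\rho$ is a tree vertex. Erase all arrowheads except those at reticulations, delete $\rho$, and suppress $t$. The result $\overline{N}$ is a \emph{semi-directed network}, and $N$ is a \emph{rooted partner} of it. Whenever we suppress a vertex or subdivide an edge in this setting, each reticulation keeps its two arrowheads. In particular, suppressing the common tail of two parallel edges gives a loop, and subdividing that loop restores the two directed parallel edges.

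\medskip
\noindent{\bf Level-$1$ networks.} A rooted network whose cycles are pairwise vertex-disjoint is \emph{level-$1$} if it has no $2$-cycle, and \emph{almost level-$1$} if it has at most one. A semi-directed network is \emph{(almost) level-$1$} if one of its rooted partners is.

\medskip
\noindent{\bf Pieces and slots.} Let $N$ be a rooted almost level-$1$ network. Its \emph{pieces} are the components, other than $\rho$, that remain when all cut edges are deleted. Each piece is a single vertex or a cycle. Contracting the pieces turns $N$ into a tree, whose edges point away from $\rho$ because every vertex is reachable from $\rho$. So exactly one cut edge enters each piece. It follows that a one-vertex piece is a leaf or a tree vertex, and in the latter case we call it a \emph{fork}. It also follows that a cycle consists of two directed paths that start where the cut edge enters and end at the only reticulation of the cycle. The interior vertices of these paths are its \emph{side vertices}; each is a tree vertex with one outgoing cut edge. In particular, $N$ has as many cycles as reticulations.

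A \emph{slot} is the initial half of a cut edge. We regard it as belonging to the piece (or root) that the edge leaves, and say that it is \emph{occupied} by the piece that the edge enters. Thus forks and $3$-cycles have two slots each, while the root and a $2$-cycle have one. The network is determined by its pieces and the occupant of every slot. The \emph{pendant subnetwork} at a slot consists of everything below that cut edge, with a new root placed above it.

\section{Cut edge transfers}\label{sec:CET}

Let $(u,v)$ be a cut edge of a rooted network, where $u$ is a tree vertex. To \emph{prune} this edge is to delete it and suppress $u$. A \emph{CET} prunes such an edge, subdivides an edge of the component not containing $v$, and adds an edge from the new vertex to $v$, provided that the outcome is a different network.

A CET on a semi-directed network consists of the same steps, applied to a cut edge $\{u,v\}$ and with the new edge undirected. Here $u$ must not be a reticulation, and there must be a rooted partner in which
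\begin{enumerate}[(C1)]
\item $(u,v)$ is an edge, or
\item $u$ and $v$ are joined by cut edges to the child of the root.
\end{enumerate}

A \emph{CET sequence} is a sequence of networks in which each arises from its predecessor by a CET, and its \emph{length} is the number of CETs. A space of level-$1$ networks is \emph{connected} if any two members are linked by a CET sequence inside the space, and \emph{weakly connected} if they are linked by a CET sequence of almost level-$1$ networks. In either case, its \emph{diameter} is the least $d$ such that sequences of length at most $d$ always suffice.

It will be convenient to describe a rooted CET by its halfway state. A \emph{pair} $(M,A)$ consists of two rooted networks whose leaf sets partition $X$. For an edge $f$ of $M$, let $M+_fA$ be obtained by subdividing $f$ and identifying the new vertex with the root of $A$. We call the networks $M+_fA$ the \emph{joins} of $(M,A)$. Pruning an edge produces a pair, once the part that is cut off has been given a new root, and the networks that can be pruned to give $(M,A)$ are exactly its joins. The definitions therefore give the following.
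\begin{enumerate}[(J1)]
\item Two distinct rooted networks on $X$ are one CET apart if and only if they are joins of the same pair. In particular, rooted CETs are reversible and preserve the number of reticulations.
\item The cycles of $M+_fA$ are those of $M$ and $A$, with $f$ subdivided. So if $M$ and $A$ have disjoint cycles and $j$ cycles of length two in total, then every join has disjoint cycles, at most $j$ of which have length two.
\end{enumerate}

\section{Connectedness of rooted level-$1$ networks}\label{sec:rooted}

From now on, both networks of a pair are almost level-$1$, and the \emph{pieces of a pair} are those of its two networks taken together. We first reach a pair whose pieces depend only on $X$ and $k$.

\begin{lemma}\label{l:cut}
Let $N$ be a rooted level-$1$ network on $X$ with $k$ reticulations. Then $k\le n-1$, and a CET sequence of level-$1$ networks of length at most $n-1-k$ leads from $N$ to a join of a pair whose pieces are the $n$ leaves and
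\begin{enumerate}[(i)]
\item $k$ cycles of length three and $n-2-k$ forks, if $k\le n-2$;
\item $k-1$ cycles of length three and one of length two, if $k=n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
While some cycle has length at least four, prune the cut edge at one of its side vertices and reattach it to the edge leaving $\rho$. This shortens the cycle by one, adds one fork, and keeps the network level-$1$. At the end, every non-leaf piece has two slots, so the pieces form a binary tree with $n$ leaves and $n-1$ branching vertices. Of these, $k$ are $3$-cycles and $n-1-k$ are forks. Hence $k\le n-1$, and we made at most $n-1-k$ moves. To obtain the pair, prune an edge leaving a fork if $k\le n-2$, and the cut edge at the side vertex of a $3$-cycle if $k=n-1$.
\end{proof}

Next, let $(M,A)$ be a pair, let $s$ be any slot of $M$, and let $B$ be the pendant subnetwork at $s$. To \emph{swap at $s$} is to replace $(M,A)$ by $(M',B)$, where $M'$ arises from $M$ by hanging $A$ at $s$ in place of $B$. The slot of the root is allowed, and swapping there gives $(A,M)$. A swap does not change the pieces of the pair, and it is undone by a second swap at the same slot.

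\begin{lemma}\label{l:swap}
Two pairs that differ by a swap have a common join.
\end{lemma}

\begin{proof}
With the notation above, let $(u,v)$ be the cut edge of $M$ at $s$. Let $f$ be the edge entering $u$ if $u$ is a tree vertex, and let $f=(u,v)$ otherwise. Form $M+_fA$, and call the subdividing vertex $w$ (see Figure~\ref{fig:swap}). The cut edge entering $v$ now starts at a tree vertex, namely $u$ in the first case and $w$ in the second, so we can prune it. In the first case, $u$ is suppressed and $w$, which carries $A$, takes its place. In the second case, $w$ is suppressed and $A$ hangs from $u$. Either way we obtain $(M',B)$, so $M+_fA$ is a join of this pair too.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.85]
\node at (0,2.5) {$M$}; \node at (4.5,2.5) {common join}; \node at (9,2.5) {$M'$};
\begin{scope}
\tri \node[left] at (-.7,.8) {$u$}; \node[below] at (-1.2,.3) {$B$};
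\end{scope}
\begin{scope}[shift={(4.5,0)}]
\tri \node[left] at (-.7,.8) {$u$}; \node[below] at (-1.2,.3) {$B$};
\fill (-.35,1.2) circle (2pt); \node[above] at (-.45,1.2) {$w$};
\draw (-.35,1.2)--(-1.5,1.1); \node[left] at (-1.5,1.1) {$A$};
\end{scope}
\begin{scope}[shift={(9,0)}]
\tri \node[left] at (-.7,.8) {$w$}; \node[below] at (-1.2,.3) {$A$};
\end{scope}
\begin{scope}[shift={(0,-3.2)}]
\tri \node[right] at (0,.2) {$u$}; \node[below] at (0,-.6) {$B$};
\end{scope}
\begin{scope}[shift={(4.5,-3.2)}]
\tri \node[right] at (0,.2) {$u$}; \node[below] at (0,-.6) {$B$};
\fill (0,-.2) circle (2pt); \node[left] at (0,-.2) {$w$};
\draw (0,-.2)--(.8,-.6); \node[below] at (.8,-.6) {$A$};
\end{scope}
\begin{scope}[shift={(9,-3.2)}]
\tri \node[right] at (0,.2) {$u$}; \node[below] at (0,-.6) {$A$};
\end{scope}
\end{tikzpicture}
\caption{Lemma~\ref{l:swap} at the two slots of a $3$-cycle, with edges directed downwards. Pruning $A$ from the middle network leaves $M$, and pruning $B$ leaves $M'$.}
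\label{fig:swap}
\end{figure}

\begin{lemma}\label{l:sort}
If two pairs $(M,A)$ and $(M^*,A^*)$ have the same $p$ pieces up to isomorphism, then at most $3p-2$ swaps transform one into the other.
\end{lemma}

\begin{proof}
At the cost of one swap, made at a slot of $M^*$ that a leaf occupies, we may assume that the only piece of $A^*$ is a leaf. Identify the pieces of the two pairs, together with their slots, and identify the roots of $M$ and $M^*$. List the slots $s_1,\ldots,s_{p-1}$ of $M^*$ in breadth-first order from the root, and let $P_i$ be the occupant of $s_i$ in $M^*$. We fill these slots in order, always writing $(M,A)$ for the current pair.

Suppose that $P_j$ occupies $s_j$ for all $j<i$. Then the root of $M$, the pieces $P_1,\ldots,P_{i-1}$, and the cut edges at $s_1,\ldots,s_{i-1}$ form a connected part of $M$. This part contains the slot $s_i$, and it stays in place under every swap at a slot other than $s_1,\ldots,s_{i-1}$. The following steps are therefore possible and do not disturb it.
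\begin{enumerate}
\item If $P_i$ lies in $A$, swap at $s_i$. Now $P_i$ lies in $M$ and occupies a slot $s\notin\{s_1,\ldots,s_{i-1}\}$.
\item Swap at $s$. Now $P_i$ is the top piece of $A$.
\item Swap at $s_i$. Now $P_i$ occupies $s_i$.
\end{enumerate}
After $p-1$ rounds we have $M=M^*$, and the one piece left for $A$ is the leaf of $A^*$. We have used at most $1+3(p-1)$ swaps.
\end{proof}

Together, the three lemmas give the rooted theorem~\cite[Theorem~4.5]{LW}.

\begin{theorem}\label{t:rooted}
The space of rooted level-$1$ networks on $X$ with exactly $k$ reticulations is connected under CET for $0\le k\le n-2$, and weakly connected for $k=n-1$. Its diameter is at most $8n-2k-6$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:cut} to two networks of the space. We reach joins $N$ and $N'$ of two pairs with the same $p\le 2n-1$ pieces. By Lemma~\ref{l:sort}, these pairs are the ends of a sequence $Q_0,\ldots,Q_m$ of pairs, with $m\le 6n-5$, in which consecutive terms differ by a swap. For $1\le i\le m$, Lemma~\ref{l:swap} gives a common join $N_i$ of $Q_{i-1}$ and $Q_i$. Put $N_0=N$ and $N_{m+1}=N'$. For $0\le i\le m$, both $N_i$ and $N_{i+1}$ are joins of $Q_i$, so by (J1) they are equal or one CET apart. Every $Q_i$ has the pieces listed in Lemma~\ref{l:cut}, so by (J2) its joins are level-$1$ if $k\le n-2$ and almost level-$1$ if $k=n-1$. The total number of CETs is at most $2(n-1-k)+(m+1)\le 8n-2k-6$.
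\end{proof}

\section{Connectedness of semi-directed level-$1$ networks}\label{sec:semi}

\subsection{Connectedness under CET}

We now come to the main theorem~\cite[Theorem~5.1]{LW}, with an explicit bound in place of $O(n+k)$.

\begin{theorem}\label{t:main}
The space of semi-directed level-$1$ networks on $X$ with exactly $k$ reticulations is connected under CET for $0\le k\le n-2$, and weakly connected for $k=n-1$. Its diameter is at most $8n-2k-6$.
\end{theorem}

All that remains is to check that forgetting the root respects CETs. This is~\cite[Lemma~5.2]{LW}, which has a brief proof in terms of joins.

\begin{lemma}\label{l:unroot}
If $N$ and $N'$ are joins of the same pair $(M,A)$, then $\overline{N}$ and $\overline{N'}$ are equal or one CET apart.
\end{lemma}

\begin{proof}
If $M$ has only one edge, then $N=N'$. Otherwise, let $t$ be the child of the root $\rho$ of $M$, and let $v$ be the child of the root of $A$. Each edge $f$ of $M$ has an image $\bar f$ in $\overline{M}$, where the three edges at $t$ are all sent to the edge created by suppressing $t$.

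The network $\overline{M+_fA}$ arises from $\overline{M}$ by subdividing $\bar f$ with a vertex $u$ and identifying $u$ with the root of $A$, keeping only the arrowheads at reticulations. For $f\ne(\rho,t)$, this holds because subdividing $f$ commutes with suppressing $t$, and $(u,v)$ is then an edge of $M+_fA$, as in (C1). For $f=(\rho,t)$, the vertex that subdivides $f$ is the one that is suppressed, so $t$ survives in the role of $u$, and $M+_fA$ satisfies (C2). In both cases $u$ is not a reticulation, so a CET may prune the cut edge $\{u,v\}$, and this leaves $\overline{M}$. If $N=M+_fA$ and $N'=M+_gA$, then reattaching the edge to $\bar g$ turns $\overline{N}$ into $\overline{N'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Choose level-$1$ rooted partners of two networks in the space, and link them by a sequence $N_0,\ldots,N_\ell$ as in Theorem~\ref{t:rooted}. Each $\overline{N_i}$ has $k$ reticulations, and it is level-$1$ or almost level-$1$ whenever its rooted partner $N_i$ is. By (J1) and Lemma~\ref{l:unroot}, dropping consecutive repetitions from $\overline{N_0},\ldots,\overline{N_\ell}$ gives the required CET sequence.
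\end{proof}

\subsection{Connectedness under CET$_1$}

A semi-directed CET that prunes $\{u,v\}$ is a \emph{CET$_1$} if the edge that it subdivides shares a vertex with one of the other two edges at $u$. Connectedness under these local moves~\cite[Corollary~5.7]{LW} follows as well.

\begin{corollary}
The connectedness statements of Theorem~\ref{t:main} hold with CET$_1$ in place of CET.
\end{corollary}

\begin{proof}
Each CET in Section~\ref{sec:rooted} leads from $M+_fA$ to $M+_gA$ for a pair that has no $2$-cycle if $k\le n-2$, and at most one if $k=n-1$. By (J2), all joins of this pair are permitted as intermediate networks. Choose edges $f=f_0,f_1,\ldots,f_r=g$ of $M$ such that consecutive ones share a vertex. Their images in $\overline{M}$ are then equal or share a vertex. By the proof of Lemma~\ref{l:unroot}, consecutive networks $\overline{M+_{f_i}A}$ are equal or one CET$_1$ apart.
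\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof shows why $k=n-1$ is special. Once all cycles have length three, there are $n-1-k$ forks. If there is at least one, the network can be cut in two without shortening a cycle. If there is none, the cut creates a $2$-cycle, which is then sorted like any other piece. An exception of this kind is unavoidable, as Linz and Wicke~\cite[Section~5.1]{LW} show with an example on two leaves.

We have made no attempt to economize on moves. For instance, Lemma~\ref{l:sort} sends each fork and each $3$-cycle to a prescribed slot, although pieces of the same kind are interchangeable. It would be interesting to know the exact leading term of the diameter as a function of $n$ and $k$.

\end{document}
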